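\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\p}{\partial}
\newcommand{\ideal}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}

\begin{document}

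\title{Hereditary freeness of discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Saito's theorem on the freeness of discriminants to families of hypersurfaces with compact, possibly non-isolated, singular loci.
The extension takes the form of a cohomological criterion, whose hypotheses can be carried through the blowing up of a node.

It follows that, in the space of $k$-nodal fibers of a versal deformation of any isolated hypersurface singularity, the $(k+1)$-nodal fibers form a free divisor with a symmetric Saito matrix, wherever the $k$ nodes collide along a smooth curve.
The case $k=1$ proves a conjecture of Mond and Schulze, which we also establish for complete intersections of dimension at least two.
For plane curves, freeness persists when the nodes are replaced by points of arbitrary multiplicities.
For surfaces it does not.
\end{abstract}

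\subjclass[2020]{32S25, 32S30, 14B07, 14H20}
\keywords{free divisor, discriminant, versal deformation, non-isolated singularity, nodal hypersurface}

\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be a reduced hypersurface in a complex manifold $S$, and let $\Der(-\log D)$ be the sheaf of vector fields tangent to it.
Following K.~Saito \cite{Sai80}, one calls $D$ a \emph{free divisor} when this sheaf is locally free.
The coefficients of a local basis then form a square matrix, a \emph{Saito matrix}, whose determinant is an equation of $D$.

The basic example is the discriminant of a versal deformation of an isolated hypersurface singularity.
Saito's theorem that it is free has been extended to complete intersections \cite{Loo84}, to space curves \cite{vSt95}, to other singularities of low dimension \cite{BEGvB09}, and to bifurcation sets and nonlinear sections of free divisors \cite{Ter83,Bru85,Dam98}.
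Arguments of this kind exhibit $\Der(-\log D)$ as the kernel of a Kodaira--Spencer map onto a Cohen--Macaulay module.
Depth passes from that module to the base because its support is finite over the base.

In this paper we ask whether freeness is inherited by the strata of the discriminant.
The model is the theorem of Orlik and Terao \cite{OT93} that a Coxeter arrangement induces a free arrangement on each of its flats.
Let $X$ be a small ball about the origin of $\CC^n$, $n\ge2$, let $f$ define a hypersurface in $X$ whose only singular point is $0$, and let $F\colon X\times S\to\CC$ be a versal deformation of it, with fibers $Z_u=\{F_u=0\}$.
The normalization of the discriminant is the manifold
\[
\Sigma^0=\{(x,u)\mid x\text{ is a singular point of }Z_u\}.
\]
Mond and Schulze \cite[Thm.~3.2]{MS13} proved that an adjoint divisor of the discriminant pulls back to a free divisor in $\Sigma^0$; see \cite{GMS12} for related results on Coxeter groups.
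This pull-back has two parts.
On the first, $x$ is a degenerate singular point.
The second, $C_v$, is the closure of the locus where $Z_u$ has a singular point other than $x$.
On the evidence of examples they conjectured that $C_v$ is free by itself \cite[Rem.~3.3]{MS13}.
We show that $C_v$ is the first member of a large class of free divisors.

A \emph{cluster} is a sequence $c=(p_1,\dots,p_k)$ in which $p_1$ is a point of $X$, $p_2$ is a point of the blow-up of $X$ at $p_1$, and so on.
Let $\beta\colon Y_c\to X$ be the composite of the $k$ blow-ups, and $E_j$ the total transform of the $j$th exceptional divisor.
For positive integers $\bm=(m_1,\dots,m_k)$, put
\[
L_c=\OO_{Y_c}\Bigl(-\sum m_jE_j\Bigr),\qquad J_c=\beta_*L_c\subset\OO_X,\qquad S_\bm=\{(c,u)\mid F_u\in J_c\}.
\]
Thus $S_\bm$ parametrizes fibers with $k$ marked points of multiplicities at least $m_j$, which are allowed to collide.
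The \emph{residual discriminant} $D_\bm\subset S_\bm$ is the closure of the set where the $p_j$ are distinct points of $X$ and $Z_u$ is singular at some further point.
We allow it to be empty.
A cluster over the origin is \emph{curvilinear} if its points lie on the strict transforms of one smooth curve.

\begin{thm}\label{nodes}
Let $\bm=(2,\dots,2)$, and let $(c,0)\in S_\bm$ with $c$ curvilinear.
Then at $(c,0)$ the space $S_\bm$ is smooth of dimension $\dim S-k$, and $D_\bm$ is a free divisor with a symmetric Saito matrix.
\end{thm}

There is no homogeneity assumption on $f$, and no bound on $n$ or $k$.
For $k\le2$ every cluster over the origin is curvilinear.
For large $k$ some restriction is needed: if $f$ has multiplicity at least $4$, then $p_2,\dots,p_k$ may be any distinct points of the first exceptional divisor, and $S_\bm$ has excess dimension.

\begin{cor}\label{conj}
For every isolated hypersurface singularity, the divisor $C_v\subset\Sigma^0$ of Mond and Schulze is free.
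\end{cor}

For the singularity $E_8$, the divisors $D_{(2)}$ and $D_{(2,2)}$ are the discriminants of $E_7$ and $D_6$ (Example~\ref{E8}).
In general one leaves the class of discriminants of isolated hypersurface singularities (Remark~\ref{new}).

For plane curves, the multiplicities can be arbitrary.
The pair $(c,\bm)$ is called \emph{consistent} if it satisfies the proximity inequalities, that is, if $L_c$ has non-negative degree on every exceptional curve.

\begin{thm}\label{curves}
Let $n=2$, and let $(c,0)\in S_\bm$, where $c$ lies over the origin and $(c,\bm)$ is consistent.
Then at $(c,0)$ the space $S_\bm$ is smooth and $D_\bm$ is a free divisor.
\end{thm}

For $\bm=(1)$ this says that the singular fibers sweep out a free divisor in the total space, which is due to Buchweitz and Pike \cite{BP16}.
Theorem~\ref{curves} has no analogue for surfaces: when $n=3$, the divisor $D_{(m)}$ is free for all $f$ only if $m=2$ (Proposition~\ref{sharp}).

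Corollary~\ref{conj} also extends to higher codimension.

\begin{thm}\label{icis}
Let $G\colon(\CC^{d+q}\times S,0)\to(\CC^q,0)$ be a versal deformation of an isolated complete intersection singularity of dimension $d\ge2$, with fibers $Z_u$.
Then
\[
\Sigma=\Bigl\{(x,[y],u)\in\CC^{d+q}\times\PP^{q-1}\times S\Bigm| G(x,u)=0,\ \sum y_i\,d_xG_i(x,u)=0\Bigr\}
\]
is smooth, and the closure of the set of its points for which $Z_u$ has a singular point other than $x$ is a free divisor.
\end{thm}

\smallskip

To prove these results we blow up the marked points, so that the residual discriminant becomes an ordinary one.
The transformed hypersurfaces may then be singular along subvarieties of positive dimension, or non-reduced.
We therefore need a version of Saito's theorem without finiteness.

By a \emph{family} we shall mean a holomorphic submersion $\pi\colon\cY\to S$ with fibers of dimension $n$ over a germ $(S,0)$ of dimension $s$, together with a section $F$ of a line bundle $\cL$ on $\cY$, such that the relative singular locus $\Sigma$ of $\{F=0\}$ is proper over $S$.
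Let $B\subset S$ be the analytic set over which $\Sigma$ is not finite.
The \emph{discriminant} $D$ is the closure of $\pi(\Sigma)\setminus B$.
Let $\cA$ be the bundle of relative differential operators of order at most one on $\cL$.
Evaluation on $F$ is a map $\cA\to\cL$ with zero scheme $\Sigma$.
It extends to a Koszul complex $\cK$, and we put
\[
\cK^{-i}=\textstyle\bigwedge^i\cA\otimes\cL^{1-i}\quad(0\le i\le n+1),\qquad \cN=\omega_{\cY/S}^{2}\otimes\cL^{n-1}.
\]
Write $Y,L,f,A,K,N$ for the restrictions of these objects to the fiber over $0$.
There is a Kodaira--Spencer map $T_0S\to H^0(Y,K)$, defined in \S\ref{sec-crit}.
We call the family \emph{versal} if this map is surjective and $H^i(Y,K)=0$ for $i>0$.
For isolated singularities this is the usual notion.

\begin{thm}\label{crit}
Consider a versal family in which $B$ has codimension at least $2$.
\begin{enumerate}
\item[(a)] If $H^i(Y,K\otimes N)=0$ for all $i>0$, then $D$ is a free divisor.
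\item[(b)] The converse holds if $\dim(\Sigma\cap\pi^{-1}B)\le s-2$.
\item[(c)] If $\cN$ is trivial, then $D$ is a free divisor with a symmetric Saito matrix.
\end{enumerate}
\end{thm}

Part (c) explains the special role of nodes.
Blowing up a point of multiplicity $m$ twists $\cN$ by $(n-1)(2-m)$ times the exceptional divisor, so triviality of $\cN$ is preserved exactly when $m=2$.

The complex $\cK$ is the one used by Gelfand, Kapranov and Zelevinsky to compute discriminants \cite[Ch.~2]{GKZ94}, and taking its direct image is the geometric technique of \cite{Wey03}.
Projective duality has been applied to logarithmic vector fields of discriminants by Benedetti, Faenzi and Marchesi; see \cite{BFM26} and the references there.
The spaces $S_\bm$ come from Kleiman's method of iteration \cite{Kle81,KP99}.
The self-duality in the nodal case was suggested by the duality for residual intersections \cite{EU19}.

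\subsection*{Notation}

We write $\Theta_S$ for the sheaf of vector fields on $S$, and $\mm_p$ for the ideal of a point $p$.
Cohomology of a complex of sheaves means hypercohomology.
Germs are replaced by small representatives whenever necessary.
In particular, cohomology on a space proper over $X$ is taken in the limit as $X$ shrinks.

\section{Discriminants of non-isolated singularities}\label{sec-crit}

Fix a family, and put $P=R\pi_*\cK$ and $M=R^0\pi_*\cK$.
The complex $\cK$ is exact outside $\Sigma$, and its cohomology sheaf in degree $0$ is $\cL|_\Sigma$.

\begin{lem}\label{dual}
Near $0$, the complex $P$ is represented by a finite complex of free $\OO_S$-modules whose $i$th term has rank $\dim H^i(Y,K)$ and whose differentials vanish at $0$.
Its dual is
\begin{equation}\label{eq-dual}
P^\vee\cong R\pi_*(\cK\otimes\cN)[-1].
\end{equation}
In particular, $H^i(Y,K\otimes N)$ is dual to $H^{-1-i}(Y,K)$.
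\end{lem}

\begin{proof}
As $\Sigma$ is proper over $S$, the cohomology of $P$ is bounded and coherent.
Since $\OO_{S,0}$ is regular, $P$ has a finite minimal free model.
The terms of $\cK$ are flat over $S$.
Tensoring with the Koszul resolution of the residue field $\CC$ therefore gives $P\otimes^L\CC=R\Gamma(Y,K)$, which determines the ranks.
The same applies to $\cK\otimes\cN$.

The bundle $\cA$ is an extension of $\Theta_{\cY/S}$ by $\OO_\cY$, so it has rank $n+1$ and determinant $\omega_{\cY/S}^{-1}$.
The self-duality of the Koszul complex thus reads
\[
\cK^\vee\otimes\omega_{\cY/S}\cong\cK\otimes\cN[-n-1].
\]
Relative duality for complexes with coherent cohomology of proper support \cite{RRV71,RR74} gives $P^\vee\cong R\pi_*(\cK^\vee\otimes\omega_{\cY/S})[n]$, and \eqref{eq-dual} follows.
\end{proof}

We now define the Kodaira--Spencer map.
Given $\xi\in\Theta_S$, choose, on the members of an open cover of $\cY$, first order operators $\delta_\alpha$ on $\cL$ whose symbols lift $\xi$.
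Their differences lie in $\cA$, and
\begin{equation}\label{cocycle}
(\delta_\alpha F,\ \delta_{\alpha'}-\delta_\alpha)
\end{equation}
is a \v Cech $0$-cocycle of the subcomplex $[\cA\to\cL]$ of $\cK$.
Other choices change it by a coboundary.
Its class defines an $\OO_S$-linear map $\kappa\colon\Theta_S\to M$.
The same recipe along $Y$ defines $\kappa_0\colon T_0S\to H^0(Y,K)$.
There the $\delta_\alpha$ amount to local trivializations of the first order deformation of $(Y,L)$ in the direction $\xi$, and the $\delta_\alpha F$ record the variation of $f$.

If $H^i(Y,K)=0$ for $i>0$, then the model of Lemma~\ref{dual} ends in degree $0$, and $M\otimes\CC=H^0(Y,K)$.
So for a versal family $\kappa$ is surjective, by Nakayama's lemma.
The next lemma is the classical case.

\begin{lem}\label{finite}
Over an open subset of $S\setminus B$ on which $\kappa$ is surjective, the family deforms the singular points of each fiber versally, $\Sigma$ is smooth of dimension $s-1$, and $\ker\kappa=\Der(-\log D)$.
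\end{lem}

\begin{proof}
Here $M=\pi_*(\cL|_\Sigma)$, and its fiber at $u$ is the sum of the Tjurina algebras of $\{F_u=0\}$.
This gives versality.
In particular, the relative $1$-jet of $F$ is transversal to zero, so $\Sigma$ is smooth of dimension $s-1$.

At $z\in\Sigma$, the differential of $F$ is the pull-back of a non-zero covector $\lambda_z$ on $S$, and the value of $\kappa(\xi)$ at $z$ is $\lambda_z(\xi)$.
As $F$ vanishes on $\Sigma$, this covector annihilates $d\pi(T_z\Sigma)$.
For general $z$ it is therefore the conormal to $D$.
Since $\Sigma$ is reduced, $\kappa(\xi)=0$ if and only if $\xi$ is tangent to $D$.
\end{proof}

The passage from self-duality to a symmetric matrix is a local form of a familiar argument; compare \cite{Cat81}.

\begin{lem}\label{sym}
Let $D\subset(S,0)$ be a free divisor such that $M=\Theta_S/\Der(-\log D)$ is isomorphic to $\Ext^1(M,\OO_S)$.
Then $D$ has a symmetric Saito matrix.
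\end{lem}

\begin{proof}
Write $\OO=\OO_{S,0}$, and let $Q$ be its field of fractions.
Since $M$ is torsion, $\Ext^1(M,\OO)=\Hom(M,Q/\OO)$, and the isomorphism is a pairing $M\times M\to Q/\OO$.
It is symmetric, because $M$ is cyclic at every prime of height one, and an element of $Q/\OO$ vanishing at all these primes is zero.
Lift its values on the coordinate vector fields to a symmetric $s\times s$ matrix $\Gamma$ over $Q$.

Let $\Lambda$ be a Saito matrix, so that $M=\OO^s/\Lambda\OO^s$.
Then $\Gamma\Lambda$ has entries in $\OO$.
We have $\Hom(M,Q/\OO)=(\Lambda^t)^{-1}\OO^s/\OO^s$, so surjectivity of the isomorphism means that
\[
\Lambda^t\Gamma\OO^s+\Lambda^t\OO^s=\OO^s.
\]
Hence $w\mapsto(\Lambda w,\Gamma\Lambda w)$ is injective at the origin.
Its image there is a Lagrangian subspace of $\CC^s\oplus\CC^s$, as $\Lambda^t\Gamma\Lambda$ is symmetric.
A general Lagrangian subspace is transversal to this one and has the form $\{(v,-Cv)\}$, with $C$ a constant symmetric matrix.
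For such a $C$, the matrix $U=(\Gamma+C)\Lambda$ is invertible over $\OO$.
Then $\Lambda U^{-1}=(\Gamma+C)^{-1}$ is a symmetric Saito matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
By Lemma~\ref{dual}, the vanishing in (a) holds if and only if the minimal model of $P$ has the form $P^{-1}\to P^0$.

Suppose that it does.
The complex $P$ is exact outside $\pi(\Sigma)$, which is nowhere dense by Lemma~\ref{finite}.
So $P^{-1}\to P^0$ is injective, and $M$ has projective dimension at most $1$.
As $\kappa$ is surjective, $\ker\kappa$ is free.
Now $\ker\kappa$ and $\Der(-\log D)$ are reflexive subsheaves of $\Theta_S$ which agree outside $B$.
They are therefore equal, which proves (a).

If $\cN$ is trivial, the vanishing in (a) is part of versality, and \eqref{eq-dual} gives $\Ext^1(M,\OO_S)\cong M$.
So (c) follows from Lemma~\ref{sym}.

For (b), note that every component of $\Sigma$ has dimension at least $s-1$, and so is not contained in $\pi^{-1}B$.
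By Lemma~\ref{finite}, $\Sigma$ is a generically smooth local complete intersection of codimension $n+1$.
It is thus reduced, and $\cK$ resolves $\cL|_\Sigma$.
Consequently $P$ has no cohomology in negative degrees, and its minimal model is a minimal free resolution of $M=\pi_*(\cL|_\Sigma)$.
No non-zero section of $M$ is supported in $B$, so again $\ker\kappa=\Der(-\log D)$.
If this module is free, the resolution has length at most $1$.
\end{proof}

\begin{rmk}\label{image}
In the situation of (a), suppose that $L$ is generated by its sections.
Then $D=\pi(\Sigma)$.
Indeed, $H^0(Y,K)$ maps onto the fiber of $L$ at each point of $\Sigma\cap Y$.
So the sections of $\cL|_\Sigma$ coming from $\kappa$ have no common zero, and $\pi(\Sigma)$ lies in the support of $M=\Theta_S/\Der(-\log D)$.
\end{rmk}

\begin{exa}
Let $Y$ be a compact Riemann surface, and $L$ a line bundle with $h^1(L)=0$ and $h^0(L)\ge2$.
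Let $S$ be the total space of the bundle with fiber $H^0(L)$ over the Kuranishi space of $(Y,L)$, and take $f=0$.
The differentials of $K$ vanish, so $H^0(Y,K)=H^0(L)\oplus H^1(A)$, and the tautological family is versal.
The set $B$ is the zero section, and the condition in (a) is $H^1(\omega_Y^2\otimes L)=0$.
Hence the sections with a multiple zero form a free divisor in $S$ whenever $Y$ has positive genus.
On $\PP^1$ the condition holds for $\deg L\ge3$.
It fails for $\deg L=2$, where the discriminant is a quadric cone in $\CC^3$ and is not free.
\end{exa}

\section{Assigned multiple points}

We return to a versal deformation $F\colon X\times S\to\CC$ of an isolated hypersurface singularity.
Clusters of length $k$ form a manifold $\cC$, a tower of iterated blow-ups \cite{Kle81}.
We call a cluster \emph{reduced} if it consists of distinct points of $X$.
The other clusters form a hypersurface in $\cC$.

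The analytic structure of $S_\bm\subset\cC\times S$ is defined one point at a time.
Given a family $(\cY\to S,\cL,F)$ and an integer $m\ge1$, let $S'\subset\cY$ be the zero scheme of the relative $(m-1)$-jet of $F$.
Blow up the tautological section of $\cY\times_SS'\to S'$, with exceptional divisor $E$, and regard the pull-back of $F$ as a section of $\cL(-mE)$.
Applying this step to $X\times S\to S$ with $m=m_1,\dots,m_k$ in turn produces $S_\bm$, and over it the family of \emph{virtual transforms}: the zero loci of the $F_u$, regarded as sections of $L_c$ on $Y_c$.
Their singular points lie on the exceptional locus or over singular points of $Z_u$, so the relative singular locus is proper over $S_\bm$.

Up to a fiberwise change of coordinates and a unit, every versal deformation is the product of a miniversal one with a trivial factor.
Changing $F$ therefore changes $(S_\bm,D_\bm)$ only by smooth factors.
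We may thus use the \emph{polynomial deformation} $F=f+u$, in which $u$ runs through a neighborhood of $0$ in the space $V$ of polynomials of degree at most $\nu$, with $\nu$ as large as we wish.

\begin{lem}\label{generic}
Let $(c,0)\in S_\bm$, with $c$ over the origin.
Assume that $L_c$ is generated by its sections, and that $J_c$ has colength $r=\sum_j\binom{m_j+n-1}{n}$.
Then the following hold near $(c,0)$.
\begin{enumerate}
\item[(a)] $S_\bm$ is smooth. For the polynomial deformation, $S_\bm\to\cC$ is a submersion.
\item[(b)] The points whose virtual transform is singular somewhere on the exceptional locus form a set of codimension at least $2$. In particular, so do those with non-isolated singularities.
\item[(c)] If the family of virtual transforms satisfies the hypotheses of Theorem~\ref{crit}(a), then its discriminant is $D_\bm$.
\end{enumerate}
\end{lem}

\begin{proof}
For smoothness and for all dimension counts we may use the polynomial deformation.
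Locally, $S_\bm$ is cut out of $\cC\times S$ by $r$ equations.
For fixed $c$ the successive equations are affine in $u$.
They define the affine space $\{u\mid f+u\in J_c\}$, which has codimension $r$ for large $\nu$.
This proves (a).

The fibers of $S_\bm\to\cC$ over nearby clusters $c'$ are open in affine spaces, whose directions $V\cap J_{c'}$ form a vector bundle.
For large $\nu$, the space $V\cap J_c$ generates $L_c$ along the compact exceptional locus.
By properness, $V\cap J_{c'}$ then generates $L_{c'}$ near all singular points of nearby virtual transforms.
Sard's theorem gives:
\begin{equation}\label{bertini}
\text{over each cluster $c'$, the general virtual transform is smooth.}
\end{equation}
Hence the singular virtual transforms over non-reduced clusters have codimension at least $2$.

Now let $c'$ be reduced.
For $\nu\ge\sum(m_j+2)$, the Taylor terms $g$ and $h$ of $f+u$ at the $j$th point, of degrees $m_j$ and $m_j+1$, vary independently and arbitrarily over the fiber.
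The virtual transform is singular at the point $[y]\in\PP^{n-1}$ of the exceptional divisor if and only if
\begin{equation}\label{onE}
dg(y)=0\quad\text{and}\quad h(y)=0.
\end{equation}
For fixed $[y]$ these are $n+1$ independent linear conditions.
So they have a solution only in codimension at least $2$, and (b) follows.

In (c), the discriminant $D$ is a hypersurface.
By \eqref{bertini} and (b), at a general point of each of its components the cluster is reduced and $Z_u$ has a further singular point.
Thus $D\subset D_\bm$.
The opposite inclusion follows from Remark~\ref{image}.
\end{proof}

\section{Blowing up a node}

Let $Y$ be a manifold of dimension $n\ge2$, and $f$ a section of a line bundle $L$ vanishing to order at least $m$ at $p$.
Let $\beta\colon Y'\to Y$ be the blow-up at $p$, with exceptional divisor $E$, and write $\OO(a)=\OO_{Y'}(-aE)$.
Primes denote the objects attached to $f$ as a section of $L'=\beta^*L\otimes\OO(m)$.

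Near $E$, the manifold $Y'$ is the total space of $\OO_{\PP^{n-1}}(-1)$.
Hence $\beta_*\OO(a)$ equals $\mm_p^a$ for $a\ge0$ and $\OO_Y$ for $a\le0$, and for $j>0$,
\begin{equation}\label{R}
R^j\beta_*\OO(a)\ne0\iff j=n-1\text{ and }a\le-n.
\end{equation}

\begin{lem}\label{terms}
Over a neighborhood of $p$,
\[
K'^{\,-i}\cong\OO(m+i-mi)^{\oplus\binom ni}\oplus\OO(m+i-mi-2)^{\oplus\binom n{i-1}}.
\]
\end{lem}

\begin{proof}
Write $x_i=ey_i$.
The blow-up of $\CC^n$ is the quotient of $(\CC^n\setminus0)\times\CC$ by $\CC^*$, acting with weight $1$ on the $y_i$ and weight $-1$ on $e$.
Sections of $\OO(a)$ are functions of weight $a$.
The Euler field acts on $L'\cong\OO(m)$ as the non-zero scalar $m$, so $A'$ is the sheaf of invariant vector fields $\sum a_i\p_{y_i}+b\,\p_e$.
Thus $A'\cong\OO(1)^{\oplus n}\oplus\OO(-1)$.
Now take exterior powers.
\end{proof}

Consider a family with $n\ge2$, and a point $p\in\Sigma\cap Y$.
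For $m=2$, the step described in the preceding section produces a new family over the germ $(\Sigma,p)$, with central fiber $Y'$.
We call it the \emph{pointed family}.
The relative canonical bundle gains $(n-1)E$ and $\cL$ loses $2E$, so
\begin{equation}\label{crepant}
\cN'\text{ is the pull-back of }\cN.
\end{equation}
We say that a line bundle on $Y$ \emph{spans $1$-jets at $p$} if its global sections map onto its quotient by $\mm_p^2$.

\begin{prp}\label{blowup}
Suppose that the family is versal and that $L$ spans $1$-jets at $p$.
\begin{enumerate}
\item[(a)] $\Sigma$ is smooth of dimension $s-1$ at $p$, and the pointed family is versal.
\item[(b)] If moreover $H^i(Y,K\otimes N)=0$ for $i>0$ and $L\otimes N$ spans $1$-jets at $p$, then $H^i(Y',K'\otimes N')=0$ for $i>0$.
\end{enumerate}
\end{prp}

\begin{proof}
By Lemma~\ref{terms}, $K'^{\,-i}$ is locally a sum of copies of $\OO(2-i)$ and $\OO(-i)$.
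By \eqref{R}, its only possible higher direct image is $R^{n-1}$, and this requires $i\ge n$.
So the cone of $\beta_*K'\to R\beta_*K'$ has cohomology supported at $p$, in negative degrees.
It follows that
\begin{equation}\label{compare}
H^i(Y,\beta_*K')\to H^i(Y',K')\quad\text{is surjective for }i=0\text{ and bijective for }i>0.
\end{equation}

Outside $p$ the complexes $\beta_*K'$ and $K$ coincide.
For $i\ge2$, the sheaf $\beta_*K'^{\,-i}$ is locally free, so it equals $K^{-i}$ by Hartogs' theorem.
The vector fields which lift to $Y'$ are those vanishing at $p$, and their lifts are tangent to $E$.
So $\beta_*A'$ consists of the operators whose symbol vanishes at $p$.
Finally, $\beta_*L'=\mm_p^2L$.
We obtain an exact sequence of complexes
\begin{equation}\label{ses}
0\to\beta_*K'\to K\to\bigl[T_pY\to L/\mm_p^2L\bigr]\to0.
\end{equation}
The last complex lies in degrees $-1$ and $0$, and its differential is the Hessian of $f$.
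Let $W$ be its cokernel.

Since $L$ spans $1$-jets, $H^0(Y,K)\to W$ is surjective.
By versality, so is $T_0S\to W$.
This says that the relative $1$-jet of $F$ is transversal to zero at $p$, so $\Sigma$ is smooth of dimension $s-1$ there.
The cohomology sequence of \eqref{ses}, together with \eqref{compare}, also gives $H^i(Y',K')=0$ for $i>0$.
By \eqref{crepant}, the same argument after tensoring with $N$ proves (b).

It remains to show that $\kappa_0'\colon T_p\Sigma\to H^0(Y',K')$ is surjective.
By \eqref{compare}, any class is represented by a \v Cech cocycle $\gamma$ of $\beta_*K'$ on a fine Stein cover of $Y$.
As a cocycle of $K$, it is cohomologous to the cocycle \eqref{cocycle} of some $\xi\in T_0S$.
Their difference is the coboundary of a cochain with components in $C^j(K^{-j-1})$, $j\ge0$.
The components with $j\ge1$ belong to $\beta_*K'$, and can be removed by changing $\gamma$ within its class.
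The component with $j=0$ can be removed by changing the $\delta_\alpha$.
So we may assume that $\gamma$ equals \eqref{cocycle}.

That this cocycle has values in $\beta_*K'$ means two things.
First, the $\delta_\alpha$ defined near $p$ have a common symbol $\xi'\in T_p\cY$ at $p$.
Second, $\delta_\alpha F\in\mm_p^2L$.
As $f\in\mm_p^2L$, the second condition says that $\xi'$ annihilates $F$ and its relative partial derivatives, that is, $\xi'\in T_p\Sigma$.
The first says that the trivializations $\delta_\alpha$ carry the tautological section over $\xi'$ to the constant section $p$.
They therefore induce trivializations of the first order deformation of $(Y',L')$ in the direction $\xi'$.
Computed with these, $\kappa_0'(\xi')$ is the class of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nodes}]
Choose coordinates in which the smooth curve is the $x_1$-axis.
For $0\le j\le k$, let $c_j=(p_1,\dots,p_j)$ and $I_j=\ideal{x_1^j,x_2,\dots,x_n}$.
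On $Y_{c_j}$ we have the chart with coordinates $x_1$ and $z_i=x_i/x_1^j$, $i\ge2$.
For $j<k$ its origin is $p_{j+1}$.
Induction on $j$ shows that $I_j$ generates the ideal of $E_1+\dots+E_j$.
So $I_j^2$ generates $L_{c_j}$.

In the chart, $x_1^{2j}$ is a generator of $L_{c_j}$.
The sections $x_1^{2j}$, $x_1^{2j+1}$ and $x_1^jx_i$ are its multiples by $1$, $x_1$ and $z_i$.
Thus $L_{c_j}$ spans $1$-jets at $p_{j+1}$.
In particular, each point raises the colength of $J_{c_j}$ by $n+1$, and Lemma~\ref{generic} applies to $c$.

Now apply Proposition~\ref{blowup}(a) $k$ times, starting from $X\times S\to S$.
We find that $S_\bm$ is smooth of dimension $\dim S-k$, and that the family of virtual transforms is versal.
Its bundle $\cN$ is trivial by \eqref{crepant}.
Lemma~\ref{generic} and Theorem~\ref{crit}(c) complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conj}]
We have $S_{(2)}=\Sigma^0$.
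In \cite{MS13}, $C_v$ is defined as the closure of the part of the preimage of an adjoint divisor on which the Hessian does not vanish.
An adjoint divisor meets the discriminant exactly where the Tjurina numbers of $Z_u$ add up to at least $2$.
So this part consists of the pairs $(x,u)$ such that $x$ is a node and $Z_u$ has another singular point.
It is dense in $D_{(2)}$, since by openness of versality any marked singular point can be deformed to a node while the others are kept.
Hence $C_v=D_{(2)}$.
\end{proof}

\begin{exa}\label{E8}
For $f=y^3+x^5$, of type $E_8$, the virtual transform at the origin has a single singular point, with local equation $x(y^3+x^2)$, of type $E_7$.
By Proposition~\ref{blowup}, $\Sigma^0$ is the base of a versal deformation of it.
So $D_{(2)}$ is the discriminant of $E_7$.
A second blow-up gives $xy(x^2+y)$, so $D_{(2,2)}$ is the discriminant of $D_6$.
At each step the new root system is the orthogonal complement of a root in the old one.
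\end{exa}

\begin{rmk}\label{new}
If $f\in\mm_0^4$, the virtual transform contains $2E$, and the normalization of $C_v$ is singular.
Indeed, the relative singular locus $\Sigma'$ of the pointed family is smooth, maps birationally to $C_v$, and contracts $E$.
By \eqref{onE}, its intersection with the exceptional divisor is a smooth connected hypersurface.
At a general point of this hypersurface $g$ has corank one, so the point is isolated in its fiber.
The locus contracted by $\Sigma'\to C_v$ therefore has codimension at least $2$, which is impossible over a smooth normalization.
Thus $C_v$ is not the discriminant of a versal deformation of isolated hypersurface singularities.
\end{rmk}

\section{Multiple points of curves and surfaces}

We use two standard facts about a composite $\beta\colon Y\to X$ of point blow-ups of $(\CC^2,0)$.
First, a line bundle of non-negative degree on every exceptional curve is generated by its sections and has vanishing $H^1$ \cite[Thm.~12.1]{Lip69}.
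Second, if $(c,\bm)$ is consistent, then $J_c$ has colength $\sum\binom{m_j+1}2$ \cite[\S4.7]{Cas00}.
Note also that coherent sheaves on $Y$ have no cohomology above degree $1$.

\begin{proof}[Proof of Theorem~\ref{curves}]
We use the polynomial deformation, and write $Y=Y_c$ and $L=L_c$.
By the facts just recalled, Lemma~\ref{generic} applies.
It remains to verify versality and the vanishing in Theorem~\ref{crit}(a).

Neither $K$ nor $K\otimes N$ has cohomology above degree $1$.
In degree $1$, their cohomology is a quotient of $H^1(L)$ and of $H^1((\omega_Y\otimes L)^2)$, respectively.
The first group vanishes by consistency.
For the second, let $C$ be an exceptional curve.
If $C^2\le-2$, both $\omega_Y$ and $L$ have non-negative degree on $C$.
If $C^2=-1$, then $C=E_j$ for some $j$, and $\omega_Y\otimes L$ has degree $m_j-1\ge0$ on $C$.
So the second group vanishes too.

Let $T=[A\to L]\subset K$.
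The quotient $K/T$ lies in degrees at most $-2$, so $H^0(Y,T)\to H^0(Y,K)$ is surjective.
Since $H^1(\OO_Y)=0$, the group $H^1(A)$ embeds in $H^1(\Theta_Y)$, and there is an exact sequence
\begin{equation}\label{TY}
J_c=H^0(L)\to H^0(Y,T)\to H^1(\Theta_Y).
\end{equation}
The map $\kappa_0$ factors through $H^0(Y,T)$.
The induced map to $H^1(\Theta_Y)$ is the surjection $T_{(c,0)}S_\bm\to T_c\cC$, followed by the Kodaira--Spencer map of the surfaces $Y_{c'}$.

This last map is surjective.
Indeed, if $Y_2\to Y_1$ is the blow-up at $p$, then $\Theta_{Y_2}$ has direct image $\mm_p\Theta_{Y_1}$ and no higher direct images.
So
\[
T_pY_1\to H^1(\Theta_{Y_2})\to H^1(\Theta_{Y_1})\to0
\]
is exact, where the first map records the motion of $p$.
Surjectivity follows by induction on $k$.

By \eqref{TY}, it now suffices to show that the image of $J_c$ in $H^0(Y,K)$ lies in the image of $\kappa_0$.
The $\OO_{X,0}$-module $H^0(Y,K)$ has finite length and does not depend on $\nu$.
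For large $\nu$, the image of $J_c$ is therefore that of $V\cap J_c$.
This is the tangent space to the fiber of $S_\bm\to\cC$, and on it $\kappa_0$ is the natural map.
\end{proof}

In dimension three, the vanishing of $H^i(Y,K)$ for $i>0$ survives one blow-up, but the surjectivity of $\kappa_0$ does not.

\begin{prp}\label{sharp}
Let $n=3$ and $m\ge1$.
The divisor $D_{(m)}$ is free for all $f$ if and only if $m=2$.
For $m\ge3$, it fails to be free at $(0,0)$ whenever $f\in\mm_0^{m+2}$.
\end{prp}

\begin{proof}
The case $m=2$ is Theorem~\ref{nodes}.
For $m=1$ and $f$ a node, $D_{(1)}$ is the quadric cone $\{f=0\}\subset\CC^3$, which is not free.

Let $m\ge3$ and $f\in\mm_0^{m+2}$.
Consider the family of virtual transforms of the polynomial deformation, with central fiber $\beta\colon Y\to X$.
Polynomials in $\mm_0^m$ span the $2$-jets of $L$ at any point of $E$, and simultaneously the $1$-jets at any two points of $E$.
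So $\Sigma$ is smooth of dimension $s-1$, and none of its components lies in the exceptional divisor.
Outside that divisor $\Sigma$ has finite fibers.
Hence $D=D_{(m)}$, and $M=\pi_*(\cL|_\Sigma)$ has no non-zero section supported in codimension $2$.

The same jet conditions show that, outside a set of codimension $3$, the virtual transform has at most one singular point on the exceptional divisor, and that this point is a node.
Its other singular points have total Tjurina number at most that of $f$.
For large $\nu$, polynomial interpolation then shows that $\kappa$ is surjective outside this set.
By Lemma~\ref{finite} and the absence of torsion just noted, $\ker\kappa=\Der(-\log D)$.

We claim that $\kappa$ is not surjective at the origin.
By Lemma~\ref{terms} and \eqref{R}, the terms of $T=[A\to L]$ have no higher direct images, and those of $K/T$ have only $R^2$.
Thus $H^i(Y,K)=0$ for $i>0$, so that $M\otimes\CC=H^0(Y,K)$.
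Moreover, this group maps onto
\[
H^0(Y,K/T)=\operatorname{coker}\bigl(R^2\beta_*K^{-3}\to R^2\beta_*K^{-2}\bigr),
\]
and the image of $\kappa_0$ lies in the kernel.
Now $R^2\beta_*K^{-2}\ne0$, because $K^{-2}$ has $\OO(-m)$ as a summand.
The differentials of $K$ are given by the partial derivatives of $f/e^m=\sum_{j\ge m+2}e^{j-m}f_j(y)$, where $f_j$ is the Taylor term of degree $j$.
They all lie in the ideal generated by the $x_i=ey_i$.
So the cokernel is non-zero by Nakayama's lemma, and the claim follows.

Let $M_0$ be the image of $\kappa$.
Then $M/M_0$ is non-zero and supported in codimension at least $3$.
If $D$ were free, $M_0$ would have projective dimension at most $1$, and hence depth at least $2$ along this support.
Then $\Ext^1(M/M_0,M_0)=0$, and $M/M_0$ would be a direct summand of $M$.
This contradicts the absence of sections supported in codimension $2$.
\end{proof}

\section{Complete intersections}

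Since Theorem~\ref{crit} allows non-isolated singularities, complete intersections can be treated by the Cayley trick.
In the notation of Theorem~\ref{icis}, let $X$ be a small ball in $\CC^{d+q}$, and put
\[
\cY=X\times\PP^{q-1}\times S,\qquad\cL=\OO_{\PP^{q-1}}(1),\qquad F=\sum y_iG_i.
\]
The relative singular locus of this family is the space $\Sigma$ of the theorem.
Over a point of $Z_u$ at which $d_xG$ has rank $q-t$, it consists of a $\PP^{t-1}$.
We call $t$ the \emph{corank} of the point.

\begin{proof}[Proof of Theorem~\ref{icis}]
For $q=1$ this is Theorem~\ref{nodes}, so let $q\ge2$.
In this proof $\OO(a)$ is pulled back from $\PP^{q-1}$.
We have $A\cong\OO^{d+q}\oplus\OO(1)^q$, so $K^{-i}$ is a sum of bundles $\OO(1-a)$ with $0\le a\le i$.
The only higher direct image of such a bundle on $X$ is $R^{q-1}$, and this requires $a\ge q+1$.
Higher direct images therefore contribute only in total degrees at most $-2$.
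It follows that $H^i(Y,K)=0$ for $i>0$, and that
\[
H^0(Y,K)=\OO_X^q\big/\bigl(dg(\Theta_X)+\ideal{g_1,\dots,g_q}\OO_X^q\bigr),\qquad g=G(\cdot,0).
\]
This is the space of first order deformations of $Z_0$, and $\kappa_0$ is the usual Kodaira--Spencer map.
So the family is versal.

Since $\dim Y=d+2q-1$ and $\omega_Y=\OO(-q)$, we have $N=\OO(d-2)$.
As $d\ge2$, the same computation gives $H^i(Y,K\otimes N)=0$ for $i>0$.
Both $L=\OO(1)$ and $L\otimes N=\OO(d-1)$ span $1$-jets everywhere.
By Proposition~\ref{blowup}, $\Sigma$ is smooth of dimension $s-1$.
Moreover, at each point over $0$ the pointed family is versal and satisfies the vanishing in Theorem~\ref{crit}(a).

By versality, $(G,d_xG)$ is transversal to the strata defined by $G=0$ and the rank of $d_xG$.
So the points of corank $t$ on the fibers form a subset of $X\times S$ of dimension $s+d-t(d+t)$, if there are any.
For $t\ge2$,
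\[
s+d-t(d+t)+(t-1)\le s-3.
\]
Hence the points $(x,[y],u)\in\Sigma$ such that $Z_u$ has a point of corank at least $2$, whether $x$ or another one, form a set of codimension at least $2$.
Outside this set, $F$ is a versal deformation of isolated hypersurface singularities, by Lemma~\ref{finite}.
There Lemma~\ref{generic}(b), with $\bm=(2)$, shows that singular points on the exceptional divisor occur only in codimension at least $2$.
Theorem~\ref{crit}(a) now shows that the discriminant $D'$ of the pointed family is free.

Outside a set of codimension $2$, a point $(x,[y],u)$ lies in $D'$ exactly when $Z_u$ has a singular point other than $x$.
The locus of all points with this property has pure codimension $1$: by openness of versality, it is locally the pull-back under a submersion of the discriminant of the further singular point.
Its closure is therefore $D'$.
\end{proof}

\end{document}
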